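\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsa}{\beta_{\sigma,\alpha}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Strict control of the Laplace-Leray commutator]{On strict control of the Laplace-Leray commutator in domains with corners and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi and Pego (Proc. Amer. Math. Soc. 139: 1691-1706, 2011) expressed the best constant in a power-weighted estimate for the Laplace-Leray commutator on a planar cone as a supremum over frequencies. They conjectured that on a convex polygon the Laplacian controls the commutator strictly, with weight $r^{2\alpha}$, for small $\alpha>0$. We prove this, and show that the exponents which work for all convex polygons are exactly $0<\alpha\le\alpha_*\approx0.3234$. For small $|\alpha|$ we find the best constant in closed form, on wedges of every dimension. We also determine the best constant on bounded domains with corners or edges: some power weight gives strict control if and only if no opening angle satisfies $\tan\sigma=\sigma$. The conjecture does not extend to convex polyhedra. We construct a tetrahedron on which every exponent fails.
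\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the best constants in weighted $L^2$ bounds for the commutator $[\Delta,P]=\Delta P-P\Delta$ on nonsmooth domains $\Omega\subset\R^N$, $N\ge2$. Here $P=I-Q$ is the Leray projection, and $Q$ is the orthogonal projection of $L^2(\Omega,\R^N)$ onto the square integrable gradients. For $u\in H^2$ the commutator is the gradient of a harmonic function $p$, the \emph{Stokes pressure}:
\begin{equation}\label{comm}
[\Delta,P]u=\nabla p=Q\A u,\qquad \A u=\Delta u-\nabla\nabla\cdot u.
\end{equation}
The basic estimate is due to Liu, Liu and Pego.

\begin{theorem}[\cite{LLP}]
If $\Omega$ is a bounded $C^3$ domain and $\beta>\frac12$, there is $C$ such that
$\|[\Delta,P]u\|_{L^2}^2\le\beta\|\Delta u\|_{L^2}^2+C\|\nabla u\|_{L^2}^2$
for all $u\in H^2\cap H^1_0$. In a half-space one may take $\beta=\frac12$ and $C=0$.
\end{theorem}

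An estimate with $\beta<1$ is called \emph{strict control}. It makes the pressure in the Navier-Stokes equations subordinate to the viscous term. This is the basis of the stability theory in \cite{LLP,IPZ} for schemes that treat the pressure explicitly. Soane and Rostamian \cite{SR} adapted such a scheme to polygons by means of weighted spaces, and Cozzi and Pego \cite{CP} showed that unweighted strict control fails at every straight corner.

To describe the weighted results of \cite{CP}, let $(r,\theta)$ be polar coordinates, let $0<\sigma<2\pi$, and put
\[
\K_\sigma=\{r>0,\ |\theta|<\sigma/2\},\qquad \W_\sigma=\K_\sigma\times\R^{N-2}.
\]
For each domain $\Omega$ below, $E$ is the set of corners or edges, $r=\dist(\cdot,E)$, and $\|f\|_\alpha=\|r^\alpha f\|_{L^2(\Omega)}$. We write $\D(\Omega)$ for the fields in $C_c^\infty(\overline\Omega\setminus E)$ that vanish on $\partial\Omega$. Let $\bsa^N\in[0,\infty]$ be the least constant such that
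\begin{equation}\label{wedgeest}
\|[\Delta,P]u\|_\alpha^2\le\bsa^N\|\Delta u\|_\alpha^2\qquad\text{for all }u\in\D(\W_\sigma),
\end{equation}
and let $\bsa$ be this constant for $N=2$. The main theorem of \cite{CP} gives $\bsa$ as the supremum of two explicit functions of a frequency $k>0$. Whether this supremum is less than $1$ was examined there numerically. The computations singled out the root $\sigma_c\approx1.4303\pi$ of $\tan\sigma=\sigma$. They also led to the conjecture that strict control holds on bounded convex polygons for small $\alpha>0$. We know of no later proof of these predictions, and of no version for edges.

Our first result decides the planar questions. Set
\[
a=\frac{\alpha\sigma}2,\qquad\gamma=(1-\alpha)\sigma,\qquad \ell(\gamma)=\frac1\gamma-\cot\gamma,
\]
and, filling in removable singularities,
\begin{equation}\label{bpm}
b_+=a^2\big[(\cot a-\ell(\gamma))^2+\ell'(\gamma)\big],\quad
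b_-=a^2\big[(\tan a+\ell(\gamma))^2+\ell'(\gamma)\big].
\end{equation}
Let $\alpha_*\approx0.3234$ be the unique root in $(0,1)$ of
\begin{equation}\label{astar}
\frac12\Big(\frac{\pi\alpha}{\sin\pi\alpha}\Big)^2\Big(1+\frac{\sin\pi\alpha}{\pi(1-\alpha)}\Big)=1.
\end{equation}

\begin{theorem}\label{cone}
Let $\sigma\ne\pi$. Then $\bsa$ is finite if and only if
\begin{equation}\label{adm}
|\alpha|\sigma<\pi\quad\text{and}\quad\gamma\notin\pi\Z\setminus\{0\}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] Assume \eqref{adm} and $|\alpha|\sigma\le\pi/3$, and let $b=\max\{b_+,b_-\}$. If $b<1$ then $\bsa<1$. If $b\ge1$ then $\bsa=b$.
\item[(ii)] $\bsa<1$ for all $\sigma\in(0,\pi)$ if and only if $0<\alpha\le\alpha_*$.
\item[(iii)] $\beta_{\sigma_c,\alpha}\ge1$ for every $\alpha\in\R$.
\end{enumerate}
\end{theorem}

When $N\ge3$ the Mellin transform no longer reduces \eqref{wedgeest} to ordinary differential equations. For small exponents we can nevertheless find the constant exactly.

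\begin{theorem}\label{wedge}
One always has $\bsa^N\ge\bsa$. For each compact set $I\subset(0,\pi)\cup(\pi,2\pi)$ there is $\alpha_0>0$ such that, for $\sigma\in I$, $|\alpha|\le\alpha_0$ and all $N\ge2$,
\[
\bsa^N=b_+=1-\alpha(1-\sigma\cot\sigma)+O(\alpha^2).
\]
\end{theorem}

The smallness condition cannot be dropped, or made uniform as $\sigma\to0$. Indeed, Section~\ref{S.mid} shows that $\liminf_{\sigma\to0}\bsa^3>1$ for every $\alpha\ne0$, in contrast with Theorem~\ref{cone}(ii).

\begin{definition}
A bounded domain $\Omega\subset\R^N$ is a \emph{domain with edges} if each $x\in\partial\Omega$ has a neighborhood $U$ and a smooth diffeomorphism $\Psi$ of $U$ onto a ball $B$ centered at $0$, such that $\Psi(x)=0$, $D\Psi(x)$ is orthogonal, and $\Psi(U\cap\Omega)=B\cap\W_{\sigma(x)}$. We assume that $E=\{x:\sigma(x)\ne\pi\}$ is nonempty, and call its components $E_1,\dots,E_m$. A \emph{power weight} with exponents $\alpha_j$ is a positive continuous function $w$ on $\overline\Omega\setminus E$ that equals $r^{2\alpha_j}$ near $E_j$.
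\end{definition}

For $N=2$ these are curvilinear polygons. For $N=3$ they include lenses and finite circular cylinders. Let $\beta(\Omega,w)$ be the infimum of those $\beta$ for which there is $C$ with
\begin{equation}\label{bddest}
\int_\Omega w\,|[\Delta,P]u|^2\le\int_\Omega w\,\big(\beta|\Delta u|^2+C|\nabla u|^2\big)\qquad\text{for all }u\in\D(\Omega).
\end{equation}

\begin{theorem}\label{bounded}
For every domain with edges and every power weight,
\[
\beta(\Omega,w)\ge\max_j\sup_{x\in E_j}\beta^N_{\sigma(x),\alpha_j},
\]
and equality holds if $|\alpha_j|<1$ for all $j$.
\end{theorem}

When $|\alpha_j|<1$ and the constant is finite, the proof shows that $Q$ is bounded in the weighted norm. So \eqref{bddest} extends to the closure of $\D(\Omega)$ in the weighted $H^2$ norm. By Hardy's inequality this closure contains $H^2\cap H^1_0$ if all $\alpha_j>0$.

\begin{corollary}\label{cor}
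\begin{enumerate}
\item[(i)] The conjecture of \cite{CP} is true. More precisely, $\beta(\Omega,r^{2\alpha})<1$ for every bounded convex polygon $\Omega$ if and only if $0<\alpha\le\alpha_*$.
\item[(ii)] A domain with edges in $\R^N$ admits a power weight with $\beta(\Omega,w)<1$ if and only if $\sigma(x)\neq\sigma_c$ for all $x\in E$.
\item[(iii)] Every domain with edges has $\beta(\Omega,1)=1$.
\end{enumerate}
\end{corollary}

This is immediate from Theorems \ref{cone}, \ref{wedge} and \ref{bounded}. In (ii), if $\sigma_c$ does not occur, then $1-\sigma\cot\sigma$ has a fixed sign on each compact connected set $E_j$, and we take $\alpha_j$ small with that sign.

In particular, if all edges are convex then every small $\alpha>0$ gives strict control. It is natural to expect the same of convex polyhedra, where edges meet at vertices. This is false.

\begin{theorem}\label{tetra}
There is a tetrahedron $\Omega\subset\R^3$ such that $\beta(\Omega,r^{2\alpha})>1$ for every $\alpha\in\R$, where $r$ is the distance to the union of the edges.
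\end{theorem}

Our tetrahedron is very thin, and we do not know what happens for a cube.

Section~\ref{S.prelim} recovers the formula of \cite{CP} in a factored form, from which Theorem~\ref{cone} is deduced in Section~\ref{S.freq}. Theorems \ref{wedge}, \ref{bounded} and \ref{tetra} are proved in Sections \ref{S.edge}, \ref{S.bdd} and \ref{S.tetra}.

\section{Preliminary transforms and weighted bounds}\label{S.prelim}

We have $(\A u)_i=\sum_j\partial_j(\partial_ju_i-\partial_iu_j)$. For $u\in\D$ and smooth $\phi$, integration by parts therefore gives the boundary formula of \cite{JL},
\begin{equation}\label{weak}
\int_\Omega\A u\cdot\nabla\phi=\int_{\partial\Omega}\partial_nu\cdot\nabla_{\rm tan}\phi,\qquad\nabla_{\rm tan}\phi=\nabla\phi-n\,\partial_n\phi.
\end{equation}
We also use the standard fact that $\nabla C_c^\infty(\overline{\W_\sigma})$ is dense in the range of $Q$.

\subsection{}\label{S.conj}
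Let $u\in\D(\K_\sigma)$ and $\omega=\partial_1u_2-\partial_2u_1$, so that $\A u=\nabla^\perp\omega$ with $\nabla^\perp=(-\partial_2,\partial_1)$. Let $h$ be the bounded harmonic function equal to $\omega$ on $\partial\K_\sigma$. Then $\nabla^\perp h$ is a gradient and $\nabla^\perp(\omega-h)$ is orthogonal to gradients. Hence $\nabla p=\nabla^\perp h$, a relation also used in \cite{IPZ}.

The boundary data vanish near $0$ and $\infty$, so $h=O(r^{\pi/\sigma})$ at $0$ and $h=O(r^{-\pi/\sigma})$ at $\infty$. We may choose $u$ so that the data are nonnegative and not identically zero. Then near each end the coefficient of $\cos(\pi\theta/\sigma)$ in $h$ is a positive multiple of the stated power. Thus $\bsa=\infty$ if $|\alpha|\sigma\ge\pi$, and the formula of \cite{CP} should be read with the restriction $|\alpha|\sigma<\pi$.

\subsection{}
Assume $|\alpha|\sigma<\pi$, and put $s=\sigma/2$, $\mu=-\alpha+ik$, $\lambda=\mu+1$. As in \cite{CP}, the Mellin transform decomposes $u$ and $h$ into modes
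\[
r^\lambda U(\theta),\quad U(\pm s)=0,\qquad\text{and}\qquad r^\mu(c_+\sin\mu\theta+c_-\cos\mu\theta).
\]
By Plancherel's theorem, $\|\Delta u\|_\alpha^2=\int I_{u,k}\,dk$ and $\|\nabla p\|_\alpha^2=\int I_{p,k}\,dk$, where
\[
I_{u,k}=\int_{-s}^s|U''+\lambda^2U|^2\,d\theta,\qquad
I_{p,k}=|\mu|^2\frac{\sinh k\sigma}k\big(|c_+|^2+|c_-|^2\big).
\]
Note that $c_+$ gives the part of $p$ that is even in $\theta$, and $c_-$ the odd part. For $k\neq0$ define
\[
Z_+=\Big(\cos s\frac{\cos\lambda\theta}{\cos\lambda s},\,\sin s\frac{\sin\lambda\theta}{\sin\lambda s}\Big),\quad
Z_-=\Big(\cos s\frac{\sin\lambda\theta}{\sin\lambda s},\,\sin s\frac{\cos\lambda\theta}{\cos\lambda s}\Big).
\]
On the boundary $\omega=-r^{-1}\partial_\theta u\cdot e_r$. So Green's formula gives
\[
\int_{-s}^s(U''+\lambda^2U)\cdot Z_+=-2c_+\sin\mu s,\quad
\int_{-s}^s(U''+\lambda^2U)\cdot Z_-=-2c_-\cos\mu s.
\]
The function $U''+\lambda^2U$ is arbitrary, and $Z_+\perp Z_-$ by parity. Hence the maximum of $I_{p,k}/I_{u,k}$ is the larger of
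\[
\beta_+(k)=\frac{|\mu|^2\sinh k\sigma}{4k|\sin\mu s|^2}\|Z_+\|_{L^2}^2,\qquad
\beta_-(k)=\frac{|\mu|^2\sinh k\sigma}{4k|\cos\mu s|^2}\|Z_-\|_{L^2}^2.
\]
If $p$ is even, or odd, then $I_{p,k}/I_{u,k}$ is at most $\beta_+(k)$, or $\beta_-(k)$, respectively. Testing with $\chi(\eps\log r)r^\lambda U(\theta)$, where $\chi\in C_c^\infty$ and $\eps\to0$, we obtain the theorem of \cite{CP}:
\begin{equation}\label{CP}
\bsa=\sup_{k>0}\max\{\beta_+(k),\beta_-(k)\}.
\end{equation}

\subsection{}
We now change variables, setting
\[
z=\sinh^2\frac{k\sigma}2,\qquad
\eta=\frac{k\sigma}{\sinh k\sigma}=\int_0^1\frac{d\xi}{1+z(1-\xi^2)},\qquad t=\frac{\sin\gamma}\gamma.
\]
The integrals of $|\cos\lambda\theta|^2$ and $|\sin\lambda\theta|^2$ over $(-s,s)$ are $s(\eta^{-1}+t)$ and $s(\eta^{-1}-t)$. With $d_+=\sin^2a$ and $d_-=\cos^2a$, it follows that
\begin{equation}\label{factor}
\beta_\pm(k)=\tfrac12G_\pm(z)F_\pm(z),\qquad G_\pm=\frac{z(1+z)+a^2/\eta^2}{d_\pm+z},
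\end{equation}
where
\begin{gather*}
F_+=f_1\cos^2s+f_2\sin^2s,\qquad F_-=f_1\sin^2s+f_2\cos^2s,\\
f_1=\frac{1+t\eta}{\cos^2(\gamma/2)+z},\qquad f_2=\frac{1-t\eta}{\sin^2(\gamma/2)+z}.
\end{gather*}
As $k\to\infty$ we have $\beta_\pm(k)\to\frac12$, so $\bsa\ge\frac12$. If $\sigma\ne\pi$ and $\gamma\in\pi\Z\setminus\{0\}$, then $\beta_+(k)\to\infty$ as $k\to0$. Under \eqref{adm} the limits at $k=0$ are finite. This proves the first assertion of Theorem~\ref{cone}.

To evaluate these limits, expand $\cos s$ and $\sin s$ using $s=a+\gamma/2$, and use
\begin{equation}\label{ellid}
\begin{aligned}
(1+t)\tan\tfrac\gamma2-(1-t)\cot\tfrac\gamma2&=2\ell,\\
(1+t)\tan^2\tfrac\gamma2+(1-t)\cot^2\tfrac\gamma2&=2(1-2\ell\cot\gamma)=2(\ell^2+\ell').
\end{aligned}
\end{equation}
The result is $\beta_\pm(0)=b_\pm$. In particular, $\bsa\ge\max\{b_+,b_-\}$.

\subsection{}
We need two weighted bounds of a standard type. Compare \cite{KMR}, and \cite{BG} for the projection on a planar cone.

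\begin{lemma}\label{model}
Assume \eqref{adm} and $|\alpha|<1$. On $\W_\sigma$ we have $\|Qf\|_\alpha\le C\|f\|_\alpha$ for $f\in L^2$, and $\|D^2u\|_\alpha\le C\|\Delta u\|_\alpha$ for $u\in\D$.
\end{lemma}

\begin{proof}
Let $\phi$ vanish on the faces, or have zero mean in $\theta$. Let $m=m(r)>0$ satisfy $|m'|\le|\alpha|m/r$. Poincar\'e's inequality in $\theta$ gives $\|m\phi/r\|_0\le(\sigma/\pi)\|\nabla(m\phi)\|_0$. As $|\alpha|\sigma<\pi$,
\begin{equation}\label{coer}
\int\nabla\phi\cdot\nabla(m^2\phi)=\|\nabla(m\phi)\|_0^2-\|m'\phi\|_0^2\ge c\big(\|m\nabla\phi\|_0^2+\|m\phi/r\|_0^2\big).
\end{equation}

Let $\nabla p=Qf$, and let $\bar p$ be the mean of $p$ in $\theta$. Test the equation for $p$ with $m^2(p-\bar p)$, where $m$ is $r^\alpha$ truncated above and below. By \eqref{coer} and Fatou's lemma, $\|\nabla(p-\bar p)\|_\alpha\le C\|f\|_\alpha$. Extended by rotation, $\nabla\bar p$ is the gradient part in $\R^N$ of the axisymmetric field whose radial and axial components are the $\theta$-means of those of $f$. Since $r^{2\alpha}$ is an $A_2$ weight, the Riesz transforms are bounded for $\|\cdot\|_\alpha$ \cite[Ch.~V]{St}. The first bound follows.

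For $u\in\D(\K_\sigma)$ we have Kondratiev's estimate
\begin{equation}\label{kond}
\|r^{-2}u\|_\alpha+\|r^{-1}\nabla u\|_\alpha+\|D^2u\|_\alpha\le C\|\Delta u\|_\alpha.
\end{equation}
It follows from the Mellin transform and a sine series, because $|\lambda^2-\nu^2|\ge c(|\lambda|^2+\nu^2)$ for $\nu=n\pi/\sigma$, $n\ge1$. With $L=\Delta-1$, inequality \eqref{coer} also gives
\begin{equation}\label{Lu}
\|Lu\|_\alpha^2\ge\|\Delta u\|_\alpha^2+\|u\|_\alpha^2+c\big(\|\nabla u\|_\alpha^2+\|u/r\|_\alpha^2\big).
\end{equation}
The second bound follows from \eqref{kond} and \eqref{Lu} after a Fourier transform along the edge and a dilation.
\end{proof}

\section{Optimization in frequency}\label{S.freq}

The idea is to bound $G_\pm$ above, and $1/F_\pm$ below, by affine functions of $z$ that are exact at $z=0$.

\subsection{}
We begin with $F_\pm$.

\begin{lemma}\label{Flem}
Under \eqref{adm}, $F_\pm(0)\ge\frac23$ and $1/F_\pm(z)\ge1/F_\pm(0)+\frac23z$.
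\end{lemma}

\begin{proof}
By continuity we may assume $\gamma\ne0$. Since $x\mapsto x/(1+\frac23zx)$ is concave, it suffices to treat $f_1$ and $f_2$. Write either one as $f=(1+\tau\eta)/(d+z)$, and put $y=1/(1+z)$. The integral formula for $\eta$ gives
\begin{equation}\label{eta}
\tfrac23y\le\frac{1-\eta}z\le\tfrac23\eta,
\end{equation}
the upper bound being Jensen's inequality $1/\eta\le1+\frac23z$. For $|\gamma|<\pi$, Jensen's inequality at $z=-\sin^2(\gamma/2)$ gives the Cusa-Huygens inequality
\begin{equation}\label{cusa}
t\le1-\tfrac23\sin^2(\gamma/2).
\end{equation}
For $|\gamma|>\pi$ we have $|t|<\frac13$. In both cases $f(0)\ge\frac23$.

The remaining claim is equivalent to
\[
T:=1-2\tau\eta+\frac{3\tau}{f(0)}\,\frac{1-\eta}z\ge0.
\]
If $\tau\le0$, then \eqref{eta} gives $T\ge1+\tau\eta\ge0$. If $0\le\tau\le\frac12$ the claim is clear. If $\tau>\frac12$, then $f=f_1$ and $|\gamma|<\pi$, so $d\ge(3t-1)/2$ by \eqref{cusa}. From \eqref{eta} we get $\eta\le(1+2y)/3$ and
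\[
T\ge1-\tfrac23t(1+2y)+\frac{t(3t-1)}{1+t}\,y.
\]
The right side is affine in $y$. It is positive at $y=0$ and equals $(1-t)^2/(1+t)$ at $y=1$.
\end{proof}

\subsection{}
Since $1/\eta\le1+\frac23z$, the numerator of $G_\pm$ is at most
\[
a^2+(1+\tfrac43a^2)z+(1+\tfrac49a^2)z^2.
\]
Comparing coefficients, we find that $G_\pm(z)\le G_\pm(0)+Mz$ if
\begin{equation}\label{Mcond}
M\ge1+\tfrac49a^2\quad\text{and}\quad a^2/d_\pm+Md_\pm\ge1+\tfrac43a^2.
\end{equation}
(For $a=0$ we simply have $G_+=1+z$ and $G_-=z$.) With Lemma~\ref{Flem}, this yields
\begin{equation}\label{mediant}
\beta_\pm(k)\le\frac{b_\pm+\frac34M\zeta_\pm}{1+\zeta_\pm},\qquad\zeta_\pm=\tfrac23F_\pm(0)z\ge\frac{k^2\sigma^2}9.
\end{equation}

For $M=\frac43$ the second condition in \eqref{Mcond} reads $(\frac43d_\pm-1)(1-a^2/d_\pm)\ge0$. If $|a|\le\pi/6$, both factors are nonpositive for $d_+$ and nonnegative for $d_-$. Then \eqref{mediant} bounds $\beta_\pm(k)$ by a proper convex combination of $b_\pm$ and $1$. The functions $\beta_\pm$ are continuous on $[0,\infty]$ with end values $b_\pm$ and $\frac12$, so Theorem~\ref{cone}(i) follows.

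For small $|a|$, Taylor expansion shows that \eqref{Mcond} holds with $M=\frac76$. Uniformly for $\sigma$ in a compact set $I$ as in Theorem~\ref{wedge}, \eqref{bpm} gives $b_+=1-\alpha\sigma\ell(\sigma)+O(\alpha^2)$ and $b_-=O(\alpha^2)$. (The slope of $b_+$ was computed in \cite{CP}.) Hence there is $c=c(I)>0$ such that, for small $|\alpha|$,
\begin{equation}\label{gap}
\beta_+(k)\le b_+-\frac{ck^2}{1+k^2},\qquad\beta_-(k)\le b_+-c.
\end{equation}
This proves Theorem~\ref{wedge} for $N=2$.

\subsection{}
We prove Theorem~\ref{cone}(ii). Let $0<\sigma\le\pi$ and $0<\alpha<1$. The function $\ell(\gamma)=\sum_{n\ge1}2\gamma/(n^2\pi^2-\gamma^2)$ has nonnegative Taylor coefficients, and $\ell(\gamma)\ge\gamma/3$ on $(0,\pi)$. Since $a+\gamma/2\le\pi/2$,
\[
\cot a+\cot\gamma\ge\tan(\gamma/2)+\cot\gamma=1/\sin\gamma>1/\gamma.
\]
By \eqref{ellid},
\[
\frac{b_+-1}{a^2}=\ell'(a)-2\ell(\gamma)(\cot a+\cot\gamma)<\ell'(\pi/2)-\frac23=\frac13-\frac4{\pi^2}<0.
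\]
Next, \eqref{bpm} shows that $b_-$ is strictly increasing in $\sigma$. By \eqref{factor}, its value at $\sigma=\pi$ is the left side of \eqref{astar}. That expression is a product of positive increasing functions of $\alpha$. It tends to $\frac12$ as $\alpha\to0$, and equals $1.033\ldots$ at $\alpha=\frac13$. So $\alpha_*$ is well defined and $\alpha_*<\frac13$. Part (i) now gives $\bsa<1$ for $\sigma<\pi$ and $0<\alpha\le\alpha_*$.

Conversely, if $\alpha_*<\alpha\le1$, then $b_->1$ for $\sigma$ near $\pi$. If $\alpha=0$, then $b_+=1$. If $\alpha>1$ or $\alpha<0$, then \eqref{adm} fails at $\sigma=\pi/\alpha$ or $\sigma=\pi/(1-\alpha)$, respectively.

\subsection{}
We prove Theorem~\ref{cone}(iii). Let $\sigma=\sigma_c\in(4.49,4.5)$. We may assume \eqref{adm}, so that $|a|<\pi/2$ and $\gamma=\sigma_c-2a$ lies in $(0,\sigma_c+\pi)\setminus\{\pi,2\pi\}$. Note that $\ell(\sigma_c)=0$ and $\ell'(\gamma)=\csc^2\gamma-\gamma^{-2}>0$.

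If $\pi<\gamma<2\pi$, then $a\ell(\gamma)\le0$, and therefore
\[
b_+\ge a^2\cot^2a+a^2(1-\pi^{-2})\ge1+a^2(\tfrac13-\pi^{-2})\ge1.
\]
If $\gamma<\pi$, then $a>\frac23$ and $\ell(\gamma)>0$. For $a\ge\pi/3$ we get $b_-\ge(a\tan a)^2>1$. For $a<\pi/3$ we have $\gamma>3\pi/4$, so $\ell(\gamma)>1$ and $b_->(\frac23\cdot\frac53)^2>1$. Finally, if $\gamma>2\pi$, then $a<-0.89$ and $\cot\gamma>\cot\sigma_c>1/\gamma$. So $\ell(\gamma)<0$ and $b_-\ge(a\tan a)^2>1$. The proof of Theorem~\ref{cone} is complete.

\section{Transform along the edge}\label{S.edge}

Here we prove Theorem~\ref{wedge} for $N\ge3$. Write $x=(x',x'')\in\K_\sigma\times\R^{N-2}$, and split vector fields in the same way.

\subsection{}
For the lower bound, let $u\in\D(\K_\sigma)$ have Stokes pressure $q$, and let $0\ne\chi\in C_c^\infty(\R^{N-2})$. Let $p_\eps$ be the Stokes pressure of $(\chi(\eps x'')u(x'),0)$, written in the variables $(x',y)=(x',\eps x'')$. Then $(\nabla_{x'}p_\eps,\eps\nabla_yp_\eps)$ is bounded in $L^2$. Any weak limit of $\nabla_{x'}p_\eps$ as $\eps\to0$ is a gradient in $x'$ for almost every $y$. Testing with functions $\phi(x',y)$ identifies it as $\chi(y)\nabla q(x')$. Weak lower semicontinuity, on compact sets avoiding the edge, gives $\bsa^N\ge\bsa$.

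\subsection{}
For the upper bound, let $\sigma\in I$ and let $|\alpha|<\frac14$ be small. Constants in this section depend only on $I$. Take the Fourier transform in $x''$ of a field in $\D(\W_\sigma)$, and dilate $x'$ so that the frequency $\xi$ has length one. Denote the transformed planar components by $u$ and the transformed pressure by $p$, and put $v=-i\xi\cdot\widehat{u''}$. Let $q$ be the \emph{planar} Stokes pressure of $u$. By \eqref{weak}, $p\in H^1(\K_\sigma)$ solves
\begin{equation}\label{red}
Lp=0\ \text{ in }\K_\sigma,\qquad\partial_n(p-q)=\partial_nv\ \text{ on }\partial\K_\sigma,
\end{equation}
where $L=\Delta-1$. Set
\[
g=Lv,\qquad X=(\nabla p,p),\qquad Y=(\nabla q,g)-X.
\]
It suffices to prove
\begin{equation}\label{goal}
\|X\|_\alpha^2\le b_+\big(\|Lu\|_\alpha^2+\|g\|_\alpha^2\big).
\end{equation}
Problem \eqref{red} has real coefficients and is invariant under reflection in the bisector. So we may assume that all functions are real, and that $p,q,v$ are either all even or all odd in $\theta$.

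Define
\[
\E_0=b_+\|\Delta u\|_\alpha^2-\|\nabla q\|_\alpha^2\ge0,\qquad\E=\E_0+\|Y\|_\alpha^2.
\]
By \eqref{Lu}, the right side of \eqref{goal} is at least
\[
\|X\|_\alpha^2+\E+2\langle X,Y\rangle_\alpha+(b_+-1)\|g\|_\alpha^2.
\]
Since $b_+=1+O(\alpha)$, inequality \eqref{goal} follows for small $|\alpha|$ from the two estimates
\begin{align}
\|p\|_\alpha^2+\|g\|_\alpha^2&\le C\E,\label{E1}\\
|\langle X,Y\rangle_\alpha|&\le C|\alpha|\E.\label{E2}
\end{align}

The Neumann data of $p$ and $q$ vanish near $0$ and $\infty$. By separation of variables, $p$ and $q$ are bounded and their gradients are $O(r^{-1/2})$ at $0$. At infinity, $p$ and $\nabla p$ decay exponentially and $\nabla q=O(r^{-3/2})$. This justifies the integrations below.

\subsection{}
We prove \eqref{E1}. Let $\varrho=\min\{r,1\}$. We first claim that
\begin{equation}\label{rhoq}
\|\varrho\nabla q\|_\alpha^2\le C\E.
\end{equation}
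In the odd case, \eqref{gap} gives the stronger bound $\|\nabla q\|_\alpha^2\le C\E_0$.

In the even case, let $\tau=\log r$, and let $H(\tau,\theta)$ be the pair of polar components of $r^{1+\alpha}\nabla q$. Its Fourier transform in $\tau$ has the form $\hat m(k)e_k(\theta)$, where
\[
e_k=(\cos\mu\theta,-\sin\mu\theta),\qquad\|e_k\|_{L^2}^2=\frac{\sinh k\sigma}k,\qquad|e_0|=1.
\]
Considering $|k|\le1$ and $|k|\ge1$ separately, we see that
\[
k^2+\|e_k-e_0\|_{L^2}^2\le\frac{Ck^2}{1+k^2}\|e_k\|_{L^2}^2.
\]
By \eqref{gap}, $\E_0\ge c\int\frac{k^2}{1+k^2}|\hat m|^2\|e_k\|^2_{L^2}\,dk$. Thus
\begin{equation}\label{profile}
\int|m'|^2\,d\tau+\iint|H-me_0|^2\,d\tau\,d\theta\le C\E_0.
\end{equation}
Next, $L\nabla(p-q)=\nabla q$, so $\nabla(p-q)$ is annihilated by the elliptic operator $\Delta L$. Interior estimates on balls of a fixed small radius give
\[
\int_{r>1,\ |\theta|<\sigma/4}r^{2\alpha}|\nabla q|^2\le C\|\nabla(p-q)\|_\alpha^2\le C\E.
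\]
With \eqref{profile}, this yields $\int_0^\infty|m|^2\,d\tau\le C\E$. The bound on $m'$ then gives $|m(\tau)|^2\le C(1+|\tau|)\E$, hence $\int\varrho^2|m|^2\,d\tau\le C\E$. Now \eqref{rhoq} follows from \eqref{profile}.

We also have
\begin{equation}\label{poinc}
\|p\|_\alpha\le C\|\varrho\nabla p\|_\alpha.
\end{equation}
Indeed, cover $\K_\sigma\cap\{r>1\}$, with bounded overlap, by uniformly Lipschitz subdomains of unit size. In each take a test function $\chi$ with integral one and $|\nabla\chi|\le C$. As $\int p\chi=-\int\nabla p\cdot\nabla\chi$, Poincar\'e's inequality bounds $p$ by $\nabla p$ in $L^2$ of that subdomain. For $r<1$, apply Hardy's inequality $(1+\alpha)\|f\|_\alpha\le\|r\partial_rf\|_\alpha$ to the product of $p$ with a cutoff that equals $1$ for $r\le1$ and $0$ for $r\ge2$. This proves \eqref{poinc}.

Since $\nabla(q-p)$ and $g-p$ are the components of $Y$, estimates \eqref{rhoq} and \eqref{poinc} give \eqref{E1}.

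\subsection{}
We prove \eqref{E2}. Let $w=r^{2\alpha}$. Using $\Delta(p-q)=p$ and Green's formula,
\begin{align*}
\int\nabla(p-q)\cdot\nabla(wp)+wp^2&=\int_{\partial\K_\sigma}wp\,\partial_nv=\int wpg-vL(wp)\\
&=\int wpg+2p\nabla w\cdot\nabla v+pv\Delta w.
\end{align*}
Rearranging, we obtain
\begin{equation}\label{cross}
\langle X,Y\rangle_\alpha=2\alpha\int r^{2\alpha-1}p\,\Theta,\qquad\Theta=\partial_r(p-q-2v)-2\alpha v/r.
\end{equation}

In the odd case, Poincar\'e's inequality in $\theta$ gives $\|p/r\|_\alpha^2\le C\|\nabla p\|_\alpha^2\le C\E$. Also $\|\Theta\|_\alpha^2\le C\E$, by \eqref{Lu} for $v$ and by \eqref{E1}. So \eqref{E2} holds.

In the even case we put the factor $1/r$ on $\Theta$. The function $\psi=p-q-v$ is bounded and even, and has zero Neumann data. We claim that
\begin{equation}\label{neu}
\|r^{-1}\partial_r\psi\|_\alpha\le C\|\Delta\psi\|_\alpha.
\end{equation}
Expand $\psi$ and $r^2\Delta\psi$ in the functions $\cos\nu\theta$, $\nu=2\pi n/\sigma$, with coefficients $\psi_\nu(\tau)$ and $h_\nu(\tau)$. Then $\psi_\nu''-\nu^2\psi_\nu=h_\nu$, so
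\[
\psi_0'(\tau)=\int_{-\infty}^\tau h_0,\qquad|\psi_\nu'|\le\tfrac12e^{-\nu|\cdot|}*|h_\nu|\quad(\nu>0).
\]
For small $|\alpha|$, every $\nu>0$ satisfies $\nu-(1-\alpha)\ge c>0$. Young's inequality in $L^2(e^{2(\alpha-1)\tau}d\tau)$ now gives \eqref{neu}.

Since $\Delta\psi=p-\Delta v$, we deduce from \eqref{neu}, \eqref{kond} and \eqref{Lu} that $\|\Theta/r\|_\alpha\le C(\|p\|_\alpha+\|g\|_\alpha)$. Then \eqref{cross} and \eqref{E1} give \eqref{E2}, and Theorem~\ref{wedge} is proved.

\section{Proof of Theorem \ref{bounded}}\label{S.bdd}

Write $\|f\|_w^2=\int w|f|^2$. When working near a point $x_0$, we rotate so that $D\Psi(x_0)=I$.

\subsection{}\label{S.lower}
The lower bound uses a dilation argument like that of \cite[Sec.~5]{CP}. Suppose \eqref{bddest} holds. Let $x_0\in E_j$ and $u\in\D(\W)$, where $\W=\W_{\sigma(x_0)}$. For large $n$, the field $u_n(x)=n^{-1}u(n\Psi(x))$ belongs to $\D(\Omega)$. In the variable $y=n\Psi(x)$, its Stokes pressure has gradient bounded in $L^2(\W\cap nB)$, since $Q$ is a contraction on $L^2(\Omega)$. A subsequence of these gradients converges weakly on bounded sets to a gradient $\nabla p\in L^2(\W)$. The limit satisfies $\int(\nabla p-\A u)\cdot\nabla\phi=0$ for $\phi\in C_c^\infty(\overline\W)$, so $p$ is the Stokes pressure of $u$.

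In the variable $y$ we have $n^{2\alpha_j}w\to r^{2\alpha_j}$ locally uniformly off the edge, and the last term of \eqref{bddest} gains a factor $n^{-2}$. Lower semicontinuity gives $\|\nabla p\|^2_{\alpha_j}\le\beta\|\Delta u\|^2_{\alpha_j}$, as required.

\subsection{}
Now assume that all $|\alpha_j|<1$ and that the supremum $\bar\beta$ in the theorem is finite. By Theorems \ref{cone} and \ref{wedge}, condition \eqref{adm} holds along $E$. Also $\bar\beta\ge\frac12$.

To each $x_0\in\overline\Omega$ we attach a model $(\W,w_0)$. If $x_0\in E_j$, it is $(\W_{\sigma(x_0)},r^{2\alpha_j})$. Otherwise it is a half-space or $\R^N$, with the constant weight $w(x_0)$. Then $w/(w_0\circ\Psi)\to1$ at $x_0$. Every model satisfies the two bounds of Lemma~\ref{model}, and the commutator estimate with constant $\bar\beta$. (In $\R^N$ the commutator vanishes.)

Let $Jf(x)=\int_\Omega|x-y|^{1-N}|f(y)|\,dy$. The weight $w$ is comparable to the restriction of an $A_2$ weight, so the maximal operator is bounded on $L^2_w$ \cite[Ch.~V]{St}. The part of $Jf$ with $|x-y|<\delta$ is at most $C\delta$ times the maximal function of $f$. The rest has a bounded kernel, and $w,w^{-1}\in L^1(\Omega)$. Thus every integral operator with kernel $O(|x-y|^{1-N})$ is compact on $L^2_w$. Moreover, for each $\delta>0$,
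\begin{equation}\label{J}
\|Jf\|_w\le\delta\|f\|_w+C_\delta\|f\|_{L^1},\qquad\|Jf\|_w\le C\|f\|_{L^2}.
\end{equation}
The second bound holds because $\|Jf\|_{H^1}\le C\|f\|_{L^2}$ and $H^1(\Omega)\subset L^2_w$, by Hardy's inequality.

\subsection{}
Fix $\eps>0$. Take a small chart $U$ about $x_0$ and $\chi\in C_c^\infty(U)$. The set $B\cap\W$ is star-shaped with respect to a ball. So Sobolev's integral representation \cite[Sec.~1.1.10]{M} provides an operator $S$ with kernel $O(|x-y|^{1-N})$ such that $\phi-S\nabla\phi$ is constant on $U\cap\Omega$ for each $\phi\in H^1$.

Let $f\in L^2\cap L^2_w$ and $\nabla p=Qf$, normalized so that $p=S\nabla p$ on $U\cap\Omega$. The function $(f-\nabla p)\cdot\nabla\chi$ has integral zero. Testing the equation for $p$ with $\chi\phi$ therefore gives
\[
\int\nabla(\chi p)\cdot\nabla\phi=\int_{U\cap\Omega}(\chi f+R)\cdot\nabla\phi,\qquad R=p\nabla\chi+S^*\big((f-\nabla p)\cdot\nabla\chi\big).
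\]
Here $|p|+|R|\le C(Jf+J\nabla p)$ on $U\cap\Omega$. In the variable $y=\Psi(x)$, this identity says that
\begin{equation}\label{fixed}
\nabla_y(\chi p)=Q_\W\big[(I-A_1)\nabla_y(\chi p)+A_2(\chi f+R)\big],
\end{equation}
where the matrices $A_1,A_2$ tend uniformly to $I$ as $U$ shrinks. For small $U$, the Neumann series for \eqref{fixed} converges both in $L^2$ and in $L^2_{w_0}$. As $R\in L^2\cap L^2_w$ by \eqref{J}, we obtain for small $U$
\begin{equation}\label{local}
\|\chi\nabla p\|_w\le\|Q_\W(\chi f)\|_{w_0}+\eps\|\chi f\|_w+C\big(\|R\|_w+\|p\nabla\chi\|_w\big).
\end{equation}
Cover $\overline\Omega$ by finitely many such charts, with cutoffs satisfying $\sum\chi_i^2=1$. Then
\begin{equation}\label{global}
\|Qf\|_w\le C\big(\|f\|_w+\|JQf\|_w\big)<\infty.
\end{equation}

This reasoning also applies to a power weight $w_-$ with exponents $-|\alpha_j|$. Since $L^2_{w_-}\subset L^2$, \eqref{global} and the second bound in \eqref{J} show that $Q$ is bounded on $L^2_{w_-}$. By duality it is bounded on $L^2_{1/w_-}$, so
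\[
\|Qf\|_{L^1}\le C\|Qf\|_{1/w_-}\le C\|f\|_w.
\]
The first bound in \eqref{J} now lets us absorb the last term of \eqref{global}. Thus $Q$ is bounded on $L^2_w$. Consequently the linear maps $f\mapsto R$ and $f\mapsto p\nabla\chi$ are compact on $L^2_w$.

\subsection{}
Take $f=\A u$ with $u\in\D(\Omega)$. As $|u|\le CJ\nabla u$, we have $\|u\|_w\le C\|\nabla u\|_w$. The differences $\chi\A u-\A_y(\chi u)$ and $\chi\Delta u-\Delta_y(\chi u)$ are bounded by
\[
\delta|D_y^2(\chi u)|+C(|\nabla u|+|u|),
\]
where $\delta\to0$ as $U$ shrinks. If the charts are chosen small enough, the model estimates and \eqref{local} therefore give $\|D^2u\|_w\le C(\|\Delta u\|_w+\|\nabla u\|_w)$ and
\begin{equation}\label{local2}
\|\chi\nabla p\|_w\le(\bar\beta^{1/2}+\eps)\|\chi\Delta u\|_w+C\big(\|\nabla u\|_w+\|R\|_w+\|p\nabla\chi\|_w\big).
\end{equation}

Let $\beta>(\bar\beta^{1/2}+\eps)^2$, and suppose \eqref{bddest} fails for every $C$. Then there are $u_n\in\D(\Omega)$ with
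\[
1=\|\nabla p_n\|_w^2>\beta\|\Delta u_n\|_w^2+n\|\nabla u_n\|_w^2.
\]
The fields $\A u_n$ are bounded in $L^2_w$ and tend to zero as distributions, hence weakly. By compactness, the last three terms of \eqref{local2} tend to zero. Squaring and summing over the cutoffs gives $1\le(\bar\beta^{1/2}+\eps)^2/\beta$, a contradiction. Since $\eps$ is arbitrary, Theorem~\ref{bounded} follows.

\section{Proof of Theorem \ref{tetra}}\label{S.tetra}

Write points of $\R^3$ as $(x,y)$, with $x=\rho(\cos\vartheta,\sin\vartheta)\in\R^2$. For small $\delta,\eps>0$, let
\[
D=\{0<\vartheta<\delta\},\qquad\Cone=\{x\in D,\ |y|<\eps x_2\},\qquad\Omega=\Cone\cap\{x_1<1\}.
\]
Then $\Omega$ is a tetrahedron, and the three dihedral angles of the cone $\Cone$ are acute. We will fix $\delta$ first and then take $\eps$ small. Below, $r$ is the distance to the edges of $\Cone$, and $d=\dist(x,\partial D)$. Note that $d\le r\le d+\eps\rho$.

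Suppose \eqref{bddest} holds on $\Omega$ with exponent $\alpha$. Let $u\in\D(\Cone)$ and $\Phi\in C_c^\infty(\overline\Cone)$. Let $Z$ be a smooth, compactly supported, divergence-free field tangent to the faces. We claim that
\begin{equation}\label{dual}
\Big|\int_\Cone\A u\cdot\nabla\Phi\Big|^2\le\beta\,\|\Delta u\|_\alpha^2\,\|\nabla\Phi+Z\|_{-\alpha}^2.
\end{equation}
To see this, dilate the three supports toward the vertex. The integral then equals $\int_\Omega\nabla p\cdot(\nabla\Phi+Z)$, where $p$ is the Stokes pressure in $\Omega$. Apply the Cauchy-Schwarz inequality and \eqref{bddest}. The lower-order term disappears in the limit.

\subsection{}
The counterexample rests on a planar computation.

\begin{lemma}\label{test}
There are $\delta\in(0,\pi/4)$ and $\phi\in C_c^\infty(\overline D\setminus\{0\})$, with $\partial_\vartheta\phi=0$ at $\vartheta=\delta$, such that $g=\nabla\cdot(x_2\nabla\phi)$ satisfies
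\[
\int_Dx_2\,g\,(g+4\partial_2\phi)\,dx<0.
\]
\end{lemma}

\begin{proof}
Take $\phi=f(\rho)-\rho f'(\rho)(\delta-\vartheta)^2$ with $f\in C_c^\infty(0,\infty)$. With $t=\vartheta/\delta$,
\[
\partial_2\phi=\delta(2-t)f'+O(\delta^3),\qquad g=\delta\big(t\rho f''+2(1-t)f'\big)+O(\delta^3).
\]
Integrating in $t$, we find that $\delta^{-4}$ times the integral tends, as $\delta\to0$, to
\[
\int_0^\infty\big(\tfrac14\rho^4f''^2+2\rho^3f'f''+\tfrac73\rho^2f'^2\big)d\rho
=\frac14\int_0^\infty\rho^4f''^2\,d\rho-\frac23\int_0^\infty\rho^2f'^2\,d\rho.
\]
For $f=\rho^{-1/2}\chi(n^{-1}\log\rho)$ with $0\ne\chi\in C_c^\infty(\R)$, the ratio of the last two integrals tends to $\frac94$ as $n\to\infty$. Since $\frac9{16}<\frac23$, it suffices to take $n$ large and then $\delta$ small.
\end{proof}

Fix these $\delta$ and $\phi$. By continuity there is $\alpha_1\in(0,\frac14]$ such that
\begin{equation}\label{neg}
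\max_{|\alpha|\le\alpha_1}\int_Dd^{-2\alpha}x_2\,g\,(g+4\partial_2\phi)\,dx<0.
\end{equation}

\subsection{}
We first treat $|\alpha|\le\alpha_1$. Let $(r_e,\theta_e)$ be polar coordinates about the line of the edge $e$, with $\theta_e=0$ on the bisecting plane. Let $\kappa=\frac{15}8$. Because the dihedral angles are acute, the harmonic function $x_1+\sum_er_e^{-\kappa}\cos\kappa\theta_e$ is at least $c(\rho+r^{-\kappa})$ in $\Cone$. With this barrier, the maximum principle holds for functions that are $O(1+r^{-7/4})$, using boundary values on the open faces only.

Put $\Phi=\phi-\frac12y^2\Delta\phi$. Let $V$ be the bounded harmonic vector field in $\Cone$ that equals $\nabla_{\rm tan}\Phi$ on the open faces. By \eqref{weak} and Green's formula, $\int\A u\cdot\nabla\Phi=\int\Delta u\cdot V$ for $u\in\D(\Cone)$. By \eqref{dual} with $Z=0$ and the Hahn-Banach theorem, there is a field $V'$ with
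\[
\|V'\|_{-\alpha}^2\le\beta\|\nabla\Phi\|_{-\alpha}^2,\qquad\int\Delta u\cdot(V-V')=0\quad\text{for all }u\in\D(\Cone).
\]
So $V-V'$ is harmonic, and extends harmonically across each open face by odd reflection. The mean value property gives $|V-V'|\le C_\eps(1+r^{\alpha-3/2})$. Hence $V=V'$, and
\begin{equation}\label{Vbound}
\|V\|_{-\alpha}^2\le\beta\|\nabla\Phi\|_{-\alpha}^2.
\end{equation}

We now find the asymptotics of $R=(R_x,R_y)=\nabla\Phi-V$ as $\eps\to0$. In $\Cone$ we have $\Delta R=-\frac12\nabla(y^2\Delta^2\phi)$, so $\Delta R_x=O(\eps^2)$ and $\Delta R_y=O(\eps)$. On the faces, $R=n\,\partial_n\Phi$. This is $O(\eps^2)$ on the face $\vartheta=\delta$. On the other two faces,
\[
R_x=\eps^2g\,e_2+O(\eps^3),\qquad R_y=\mp\eps g+O(\eps^3)\qquad\text{at }y=\pm\eps x_2.
\]
The function $\eps^2x_2^2-y^2$ is nonnegative in $\Cone$, and its Laplacian is at most $-1$. So comparison gives $|R_x|\le C\eps^2$ and $|R_y|\le C\eps$ for $x\in\operatorname{supp}\phi$.

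Fix $x\in D$, and magnify by $1/\eps$ about $(x,0)$. The domains converge to the slab $|Y|<x_2$. By the same comparison and local elliptic estimates, subsequences of $\eps^{-2}R_x$ and $\eps^{-1}R_y$ converge to bounded harmonic functions in the slab, with constant data on each side. Such functions are affine in $Y$. Therefore
\[
\eps^{-2}R_x(x,\eps Y)\to g\,e_2,\qquad\eps^{-1}R_y(x,\eps Y)\to-gY/x_2.
\]
Since $\nabla\Phi=(\nabla\phi+O(\eps^2),-\eps Y\Delta\phi)$, it follows that
\[
\frac{|V|^2-|\nabla\Phi|^2}{\eps^2}=\frac{|R|^2-2R\cdot\nabla\Phi}{\eps^2}\to-2g\,\partial_2\phi+\frac{Y^2}{x_2^2}\big(g^2-2g\,x_2\Delta\phi\big),
\]
and the convergence is bounded for $x\in\operatorname{supp}\phi$. Integrate in $Y$ and use $x_2\Delta\phi=g-\partial_2\phi$. By dominated convergence,
\[
\eps^{-3}\int_{\Cone\cap\{x\in\operatorname{supp}\phi\}}r^{-2\alpha}\big(|V|^2-|\nabla\Phi|^2\big)\to-\frac23\int_Dd^{-2\alpha}x_2\,g\,(g+4\partial_2\phi)\,dx.
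\]
This holds uniformly for $|\alpha|\le\alpha_1$, because $r^{-2\alpha}\le C+d^{-1/2}$ on the region of integration. The limit is positive by \eqref{neg}, and $\nabla\Phi=0$ outside that region. So \eqref{Vbound} shows that, for all small $\eps$, we have $\beta(\Omega,r^{2\alpha})>1$ whenever $|\alpha|\le\alpha_1$.

\subsection{}\label{S.mid}
Next fix any $\alpha\ne0$. Take a new function $\phi\ne0$ in $C_c^\infty(\{0<\vartheta<\delta/2\})$; in this sector $d=x_2$. Let $\zeta=t\alpha x_2^{-1}\nabla^\perp\partial_1\phi$. Integration by parts gives
\[
\int x_2^{1-2\alpha}\nabla\phi\cdot\zeta=-2t\alpha^2\int x_2^{-1-2\alpha}(\partial_1\phi)^2.
\]
Hence, for small $t>0$,
\[
\Lambda:=\frac{\int x_2^{1-2\alpha}|\nabla\phi|^2}{\int x_2^{1-2\alpha}|\nabla\phi+\zeta|^2}>1.
\]
Apply \eqref{dual} with
\[
\Phi=\phi,\qquad Z=(\zeta,\,y\zeta_2/x_2),\qquad u=\tfrac12(y^2-\eps^2x_2^2)\,(x_2^{-2\alpha}\nabla\phi,\,0).
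\]
The field $Z$ is divergence-free and tangent to the faces. Both $\Delta u$ and $\A u$ equal $(x_2^{-2\alpha}\nabla\phi,0)+O(\eps)$. So the lower bound for $\beta$ given by \eqref{dual} tends to $\Lambda$ as $\eps\to0$.

The same fields give a bound greater than $1$ for all exponents near $\alpha$ and all small $\eps$. By compactness, for small $\eps$ we have $\beta(\Omega,r^{2\alpha})>1$ for all $\alpha\in[-1,-\alpha_1]\cup[\alpha_1,\frac32]$. These fields are also admissible in the wedge $|y|<\eps x_2$, which proves the remark following Theorem~\ref{wedge}.

\subsection{}
It remains to treat $\alpha\le-1$ and $\alpha\ge\frac32$. The argument of Section~\ref{S.lower} applies at the midpoint of any edge of $\Omega$. So it is enough to show that $\bsa^3=\infty$ for these $\alpha$.

In $\W_\sigma\subset\R^3$, take $u=ve_3\in\D$ with $\partial_nv\ge0$ and $\partial_nv\not\equiv0$. By \eqref{weak}, the $\theta$-mean of the pressure, extended by rotation, is $\bar p=\partial_3\Delta^{-1}m$. Here $m\in C_c^\infty(\R^3)$ is the nonnegative axisymmetric function obtained by adding the values of $\partial_nv$ on the two faces and dividing by $\sigma r$. On the axis, the Newtonian potential $\Delta^{-1}m$ is nonzero and tends to zero at infinity. So $\partial_3\bar p$ does not vanish identically there, and $\|\nabla\bar p\|_\alpha=\infty$ for $\alpha\le-1$. At infinity, $\nabla\bar p$ has a nonzero leading term homogeneous of degree $-3$, and $\|\nabla\bar p\|_\alpha=\infty$ for $\alpha\ge\frac32$. Since $\|\nabla p\|_\alpha\ge\|\nabla\bar p\|_\alpha$, Theorem~\ref{tetra} is proved.

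\begin{thebibliography}{9}

\bibitem{BG} M. Bravin, M. V. Gnann, H. Kn\"upfer, N. Masmoudi, F. B. Roodenburg and J. Sauer, \emph{Well-posedness of the Stokes equations on a wedge with Navier-slip boundary conditions}, arXiv:2407.15517.

\bibitem{CP} E. Cozzi and R. L. Pego, \emph{On optimal estimates for the Laplace-Leray commutator in planar domains with corners}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1691--1706.

\bibitem{IPZ} G. Iyer, R. L. Pego and A. Zarnescu, \emph{Coercivity and stability results for an extended Navier-Stokes system}, J. Math. Phys. \textbf{53} (2012), 115605.

\bibitem{JL} H. Johnston and J.-G. Liu, \emph{Accurate, stable and efficient Navier-Stokes solvers based on explicit treatment of the pressure term}, J. Comput. Phys. \textbf{199} (2004), 221--259.

\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya and J. Rossmann, \emph{Elliptic boundary value problems in domains with point singularities}, Amer. Math. Soc., Providence, RI, 1997.

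\bibitem{LLP} J.-G. Liu, J. Liu and R. L. Pego, \emph{Stability and convergence of efficient Navier-Stokes solvers via a commutator estimate}, Comm. Pure Appl. Math. \textbf{60} (2007), 1443--1487.

\bibitem{M} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{SR} A. M. Soane and R. Rostamian, \emph{Variational problems in weighted Sobolev spaces on non-smooth domains}, Quart. Appl. Math. \textbf{68} (2010), 439--458.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton Univ. Press, Princeton, NJ, 1993.

\end{thebibliography}
\end{document}
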